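\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\B}{\cat{B}}
\newcommand{\from}{\colon}
\newcommand{\of}{\circ}
\newcommand{\iso}{\cong}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\PTh}{\mathbf{PTh}}
\newcommand{\Mnd}{\mathbf{Mnd}}
\newcommand{\demph}[1]{\textbf{#1}}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Sem}{Sem}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Kl}{Kl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\title{Orbits and a Convenient Category of Monads}
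\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monad can be recovered from its algebras, but not every functor has a best
approximation by a monadic one. Avery found an enlargement of the category of
monads in which such approximations always exist and recovery is still possible.
It rests on his theorem that the topological structure--semantics adjunction is
idempotent over any locally small category with finite products and enough
subobjects. We prove this theorem by inverting the counit directly, using a
single lemma about orbits, and we deduce the convenient category of monads from
it. The hypotheses are Avery's, and none of his lemmas is assumed. We also show
that his further description of this category, as consisting of the limits of
monads, is valid when the base has finite hom-sets but not over the category of
sets.
\end{abstract}

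\section{Introduction}

The subject of this paper is the passage back and forth between an algebraic
theory and its models. A theory determines a category of models lying over some
base category $\B$, called its semantics. A functor into $\B$ determines a theory
of natural operations, called its structure. That these constructions are adjoint
goes back to Lawvere~\cite{lawvere} and Linton~\cite{linton}, and is a formal
matter. It is harder to know when a theory survives the round trip.

\subsection*{Avery's theorem}

Every monad survives it, but the structure of an arbitrary functor need not be a
monad. Avery~\cite{avery} therefore asked for a \emph{convenient category of
monads}: a category having the monads as a full subcategory, to which their
semantics extends as a full and faithful functor with a left adjoint on all of
$\CAT/\B$. His answer uses theories whose operations carry a topology. He proved
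that their structure--semantics adjunction is idempotent if $\B$ has finite
products and enough subobjects (Theorem~9.4.7 of~\cite{avery}), and that the
theories it fixes then form a convenient category of monads (Remark~9.4.11 and
Proposition~10.1.1). These statements are our Theorems~\ref{thm:idem}
and~\ref{thm:convenient}.

\subsection*{The two proofs}

The proof in~\cite{avery} has several stages. Models are given a second
description, resembling algebras for a monad (Section~5.1 and Lemma~9.1.11).
Forgetful functors are shown to create finite limits (Proposition~7.1.2 and
Lemma~9.1.14), which yields a special basis for the topology on natural
operations (Lemma~9.4.5). The counit is then shown to have dense image
(Proposition~9.4.6). For this, an algebra structure is put on a certain subobject
by means of a chosen operation, and its independence of the choice, its axioms
and its continuity are verified in turn. A Hausdorff separation argument shows
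that the counit induces an isomorphism on models (Lemma~9.4.3). Finally, the
theory of idempotent adjunctions transfers this conclusion from models to
theories.

We keep one idea from that proof, namely that a natural operation preserves a
generated submodel, together with the way in which choice and the hypothesis on
subobjects produce the underlying object of that submodel. Two changes make the
rest unnecessary. First, we form the orbit of a finite tuple among
\emph{set-valued functors on the theory}, and only afterwards represent it by an
object of $\B$. The orbit already carries a continuous action, so there is no
algebra structure to construct, and limits of models never arise. Second, we work
with theories throughout. The triangle identity supplies a candidate inverse for
the counit, and continuity at one point shows that it is an inverse. The whole
argument is Lemma~\ref{lem:orbit} and Theorem~\ref{thm:idem}.

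Generating a substructure of a product from one tuple is an old device. It is
found in Birkhoff's variety theorem~\cite{birkhoff}, in the usual proof of
Jacobson's density theorem~\cite{jacobson}, in the theory of Reiterman's implicit
operations~\cite{reiterman}, and in the topological Birkhoff theorems of Bodirsky
and Pinsker~\cite{bp}, Schneider~\cite{schneider} and Gehrke and
Pinsker~\cite{gp}. Apart from~\cite{avery}, the closest work is that of
Rogers~\cite{rogers}, who completes a topological monoid using its continuous
actions on one generator.

Section~\ref{sec:adj} gives the definitions and the adjunction,
Section~\ref{sec:idem} proves idempotency, and Section~\ref{sec:monads} deals
with monads. Section~\ref{sec:limits}, on which the main theorems do not depend,
examines the description of complete theories as limits of monads.

\section{Background material}
\label{sec:adj}

In this section we set out the definitions we need from~\cite{avery}, in
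elementary terms. We work in ZFC with a Grothendieck universe. We write $\Set$
for the category of small sets, and $\CAT$ for the category of those categories
whose morphisms form a set, small or not. For the rest of the paper, $\B$ is a
locally small object of $\CAT$.

\begin{defn}
The category $\B$ \demph{has enough subobjects} if a subfunctor of a
representable $\B(-,d)$ is representable whenever it sends all small coproducts
that exist in $\B$ to products.
\end{defn}

For instance, $\Set$ has enough subobjects, since such a subfunctor $P$ satisfies
$P(c) \iso P(1)^c$ naturally in $c$. The same goes for finite sets.

\begin{defn}
A \demph{topological proto-theory}, or just \demph{theory}, is a
bijective-on-objects functor $L \from \B^{\op} \to \cat{L}$, where $\cat{L}$ is a
category enriched in (not necessarily small) topological spaces. A morphism of
theories is a functor under $\B^{\op}$ that is continuous on hom-spaces. The
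resulting category is denoted by $\PTh_t$.
\end{defn}

We name the objects of $\cat{L}$ by those of $\B$, write $L(b,c)$ for its
hom-spaces, and call their elements \demph{operations}. Thus $g \from c \to b$ in
$\B$ gives an operation $Lg \in L(b,c)$. Composition of operations is written by
juxtaposition, and composition in $\B$ by $\of$.

\begin{defn}
A functor $X \from \cat{L} \to \Set$ is \demph{continuous} if
$l \mapsto X(l)(u)$ is locally constant on $L(b,c)$ for all $b$, $c$ and
$u \in X(b)$. A \demph{model} $x$ of $L$ is an object $d^x$ of $\B$ with a
continuous functor $\Gamma^x \from \cat{L} \to \Set$ satisfying
$\Gamma^x L = \B(-,d^x)$. For $l \in L(b,c)$ and $f \from b \to d^x$, we write
\[
l \cdot f = \Gamma^x(l)(f) \from c \to d^x.
\]
A \demph{homomorphism} $x \to y$ is a map $h \from d^x \to d^y$ with
$h \of (l \cdot f) = l \cdot (h \of f)$ for all $l$ and $f$. We write
$\Sem(L) \from \Mod(L) \to \B$ for the forgetful functor from the category of
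models. Restriction along morphisms of theories makes $\Sem$ a functor
$\PTh_t^{\op} \to \CAT/\B$.
\end{defn}

\begin{defn}
For a functor $U \from \cat{M} \to \B$, the theory $\Str(U)$ has as operations
from $b$ to $c$ the natural transformations
\[
\gamma \from \B(b,U-) \to \B(c,U-),
\]
and it sends $g \from c \to b$ to precomposition with $g$. The topology is that
of pointwise convergence: a basic neighbourhood of $\gamma$ consists of the
$\gamma'$ with $\gamma'_m(f) = \gamma_m(f)$ for finitely many specified pairs
$(m,\ f \from b \to Um)$. Composition is continuous, since $(\delta\gamma)_m(f)$
is determined by one value of $\gamma$ and then one value of $\delta$. Whiskering
with functors over $\B$ makes $\Str$ a functor $\CAT/\B \to \PTh_t^{\op}$.
\end{defn}

These are the functors called $\Sem_t$ and $\Str_t$ in~\cite{avery}.

\begin{prop}
\label{prop:adj}
The functor $\Str$ is left adjoint to $\Sem$.
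\end{prop}

\begin{proof}
Consider rules that assign a map $l \cdot f \from c \to Um$ to each
$l \in L(b,c)$, $m \in \cat{M}$ and $f \from b \to Um$, are locally constant in
$l$, and satisfy
\[
Lg \cdot f = f \of g, \qquad
(kl) \cdot f = k \cdot (l \cdot f), \qquad
Uh \of (l \cdot f) = l \cdot (Uh \of f)
\]
for all suitable $g$ in $\B$, $k$ in $\cat{L}$ and $h$ in $\cat{M}$. Read one $m$
at a time, such a rule is exactly a functor $\cat{M} \to \Mod(L)$ over $\B$. Read
one $l$ at a time, it is exactly a morphism of theories $L \to \Str(U)$. This
bijection is natural, because on both sides a change of $L$ or $U$ acts by
substitution for $l$ or $m$.
\end{proof}

The unit $K_U \from \cat{M} \to \Mod(\Str(U))$ sends $m$ to the object $Um$ with
the action $\gamma \cdot f = \gamma_m(f)$. The counit, viewed in $\PTh_t$, is
\[
E_L \from L \to \Str(\Sem(L)), \qquad E_L(l)_x(f) = l \cdot f.
\]

\begin{defn}
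A theory $L$ is \demph{complete} if $E_L$ is an isomorphism, and $\PTh_{ct}$ is
the full subcategory of $\PTh_t$ on the complete theories. The adjunction is
\demph{idempotent} if $\Str(U)$ is complete for every $U$.
\end{defn}

\section{Orbits and idempotency}
\label{sec:idem}

In this section we prove the main theorem. Throughout, we assume that $\B$ has
finite products and enough subobjects, we fix a functor
$U \from \cat{M} \to \B$, and we write $L \from \B^{\op} \to \cat{L}$ for the
theory $\Str(U)$.

\begin{lem}
\label{lem:orbit}
Let $x_0, \ldots, x_n$ be models of $L$, and let $f_i \from b \to d^{x_i}$ be
maps in $\B$. Then there are a model $y$, a map $s \from b \to d^y$ and
homomorphisms $p_i \from y \to x_i$ such that $p_i \of s = f_i$ for each $i$, and
every map $c \to d^y$ is of the form $l \cdot s$ with $l \in L(b,c)$.
\end{lem}

\begin{proof}
The orbit of $(f_0, \ldots, f_n)$, given by
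\[
P(c) = \{ (l \cdot f_0, \ldots, l \cdot f_n) \mid l \in L(b,c) \},
\]
is a subfunctor of
$\Gamma^{x_0} \times \cdots \times \Gamma^{x_n} \from \cat{L} \to \Set$. It is
continuous, as a finite tuple of locally constant functions is locally constant.
Its restriction $PL$ is a subfunctor of
$\prod_i \B(-,d^{x_i}) \iso \B(-, \prod_i d^{x_i})$.

Let $(\iota_j \from c_j \to c)_j$ be a small coproduct in $\B$. The map
$P(c) \to \prod_j P(c_j)$ is injective, being a restriction of the corresponding
bijection for the representable. Given an element of $\prod_j P(c_j)$, choose
operations $l_j \in L(b,c_j)$ that produce its components. The equations
$l_m(f) \of \iota_j = (l_j)_m(f)$ define a natural transformation $l \in L(b,c)$
with $(L\iota_j)\,l = l_j$, so $(l \cdot f_i)_i$ is a preimage of the given
element. Hence $PL$ sends small coproducts to products, and therefore
$PL \iso \B(-,e)$ for some object $e$.

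Since $L$ is bijective on objects, we can transport $P$ along these bijections.
This gives a continuous functor $\Gamma \iso P$ with $\Gamma L = \B(-,e)$, that
is, a model $y$. By the Yoneda lemma, the projection
$\Gamma \iso P \to \Gamma^{x_i}$ is composition with a map
$p_i \from e \to d^{x_i}$, and its naturality on $\cat{L}$ says that $p_i$ is a
homomorphism. Take $s \in \Gamma(b)$ to be the element corresponding to the
generator $(f_0, \ldots, f_n)$ of $P$.
\end{proof}

\begin{thm}[Avery]
\label{thm:idem}
The adjunction $\Str \dashv \Sem$ is idempotent. Explicitly, $E_{\Str(U)}$ has
inverse $\Str(K_U)$.
\end{thm}

\begin{proof}
Both are morphisms of theories, and $\Str(K_U)$ is a left inverse of $E_L$ by a
triangle identity. For the other composite, take $\delta \in \Str(\Sem(L))(b,c)$
and let $\gamma \in L(b,c)$ be its image under $\Str(K_U)$, so that
$\gamma_m = \delta_{K_U m}$. Given a model $x_0$ and a map
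$f_0 \from b \to d^{x_0}$, we must show that
$\delta_{x_0}(f_0) = \gamma \cdot f_0$.

The function $l \mapsto l \cdot f_0$ is constant on a basic neighbourhood of
$\gamma$. Thus there are pairs $(m_i,\ f_i \from b \to Um_i)$, for
$1 \leq i \leq n$, such that for all $l \in L(b,c)$,
\begin{equation}
\label{eq:nbhd}
l_{m_i}(f_i) = \gamma_{m_i}(f_i) \ \text{ for } 1 \leq i \leq n
\quad \Longrightarrow \quad
l \cdot f_0 = \gamma \cdot f_0.
\end{equation}
Put $x_i = K_U m_i$ for $i \geq 1$, and take $y$, $s$ and $p_0, \ldots, p_n$ as
in Lemma~\ref{lem:orbit}. Then $\delta_y(s) = l \cdot s$ for some $l \in L(b,c)$,
and naturality of $\delta$ gives
\[
\delta_{x_i}(f_i) = p_i \of \delta_y(s) = p_i \of (l \cdot s) = l \cdot f_i
\qquad (0 \leq i \leq n).
\]
For $i \geq 1$ this reads $\gamma_{m_i}(f_i) = l_{m_i}(f_i)$,
so~\eqref{eq:nbhd} applies to $l$. The case $i = 0$ now gives
$\delta_{x_0}(f_0) = l \cdot f_0 = \gamma \cdot f_0$.
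\end{proof}

\begin{cor}
\label{cor:reflective}
The functor $\Sem \from \PTh_{ct}^{\op} \to \CAT/\B$ is full and faithful, with
left adjoint $\Str$. Moreover, $\PTh_{ct}$ is a replete reflective subcategory of
$\PTh_t$, with reflector $\Str \Sem$.
\end{cor}

\begin{proof}
By the theorem, $\Str$ takes values in $\PTh_{ct}^{\op}$. The adjunction
therefore restricts to one with invertible counit, whose right adjoint is then
full and faithful. The multiplication $\Str(K_{\Sem(-)})$ of the monad
$\Str \Sem$ is also invertible by the theorem. For any monad with invertible
multiplication, the objects at which the unit is invertible form a replete
reflective subcategory, with the monad as reflector (Section~4.2
of~\cite{borceux}).
\end{proof}

\section{Monads as complete theories}
\label{sec:monads}

In this section we place the monads among the complete theories. The topology
aside, the facts involved are classical (see Linton~\cite{linton} and
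Street~\cite{street}), and we include proofs only to keep the account
self-contained. No hypothesis on $\B$ beyond local smallness is needed until
Theorem~\ref{thm:convenient}.

\begin{defn}
For a monad $(T,\eta,\mu)$ on $\B$, let $L = \Kl(T)$ be the opposite of the
Kleisli category, with the discrete topology. Thus $L(b,c) = \B(c,Tb)$, and
\[
Lg = \eta_b \of g, \qquad kl = \mu_b \of Tl \of k
\]
for $g \from c \to b$, $l \in L(b,c)$ and $k \in L(c,e)$. A monad morphism
$\phi \from T \to T'$ acts by $l \mapsto \phi_b \of l$. This defines a functor
$\Kl \from \Mnd(\B) \to \PTh_t$ on the category of monads.
\end{defn}

Write $u_b \in L(b,Tb)$ for the operation $\id_{Tb}$. For maps
$l \from c \to Tb$ and $f \from b \to d$, the unit laws give the following
equations between operations:
\begin{equation}
\label{eq:kleisli}
l = (Ll)\,u_b, \qquad l\,(Lf) = Tf \of l.
\end{equation}

\begin{lem}
\label{lem:kleisli}
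The functor $\Kl$ is full and faithful, and $\Mod(\Kl(T))$ is isomorphic over
$\B$ to the category $\B^T$ of $T$-algebras, naturally in $T$.
\end{lem}

\begin{proof}
By~\eqref{eq:kleisli}, a morphism $\Phi \from \Kl(T) \to \Kl(T')$ has the form
$l \mapsto \phi_b \of l$ for a unique family of maps $\phi_b \from Tb \to T'b$,
namely $\phi_b = \Phi(u_b)$. Such a family defines a morphism of theories exactly
when
\[
\phi_b \of \eta_b = \eta'_b, \qquad
\phi_b \of \mu_b \of Tl = \mu'_b \of T'(\phi_b \of l) \of \phi_c
\]
for all $l \from c \to Tb$. Monad morphisms satisfy these equations. Conversely,
taking $l = \eta_b \of g$ gives naturality of $\phi$, and taking $l = \id_{Tb}$
gives compatibility with the multiplications. So $\Kl$ is full and faithful.

In a model with underlying object $d$ we have $f = Lf \cdot \id_d$,
so~\eqref{eq:kleisli} gives
\[
l \cdot f = a \of Tf \of l
\]
for a unique $a \from Td \to d$, namely $a = u_d \cdot \id_d$. For an arbitrary
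$a$, this formula satisfies the law $Lg \cdot f = f \of g$ if and only if
$a \of \eta_d = \id_d$. It also gives
\[
(kl) \cdot f = a \of \mu_d \of TTf \of Tl \of k, \qquad
k \cdot (l \cdot f) = a \of Ta \of TTf \of Tl \of k,
\]
and these agree for all $f$, $l$ and $k$ if and only if
$a \of \mu_d = a \of Ta$. Continuity is automatic, so models are algebras. The
same formula shows that $h$ is a homomorphism if and only if
$h \of a = a' \of Th$, and that restriction along $\Kl(\phi)$ replaces $a$ by
$a \of \phi_d$.
\end{proof}

\begin{lem}
\label{lem:radj}
Let $U \from \cat{M} \to \B$ have a left adjoint $F$, with induced monad $T$.
Then the transpose $\theta \from \Kl(T) \to \Str(U)$ of the comparison functor
$\cat{M} \to \B^T \iso \Mod(\Kl(T))$ is an isomorphism. In particular, $\Kl(T)$
is complete for every monad $T$.
\end{lem}

\begin{proof}
Writing $\varepsilon$ for the counit of $F \dashv U$, we have
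$\theta(l)_m(f) = U\varepsilon_m \of Tf \of l$. Since $(Fb,\eta_b)$ represents
$\B(b,U-)$, the Yoneda lemma says that $\gamma \mapsto \gamma_{Fb}(\eta_b)$ is a
bijection $\Str(U)(b,c) \to \B(c,Tb)$. It is continuous by the definition of the
topology, and it sends $\theta(l)$ to $\mu_b \of T\eta_b \of l = l$. Hence it is
a continuous inverse of $\theta$. When $U$ is the forgetful functor of $\B^T$,
the comparison functor is the identity, so $\theta$ is $E_{\Kl(T)}$ up to the
isomorphism of Lemma~\ref{lem:kleisli}.
\end{proof}

\begin{thm}[Avery]
\label{thm:convenient}
If $\B$ has finite products and enough subobjects, then $\PTh_{ct}$ is a
convenient category of monads on $\B$. That is,
$\Kl \from \Mnd(\B) \to \PTh_{ct}$ is full and faithful,
$\Sem \from \PTh_{ct}^{\op} \to \CAT/\B$ is full and faithful with left adjoint
$\Str$, and this adjunction restricts, up to isomorphism, to the usual one
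between right adjoints into $\B$ and monads on $\B$.
\end{thm}

\begin{proof}
Combine Corollary~\ref{cor:reflective} with Lemmas~\ref{lem:kleisli}
and~\ref{lem:radj}. For the last assertion, the first of these lemmas identifies
the two semantics functors. The second identifies the unit $K_U$ at a right
adjoint $U$ with the comparison functor, which is the unit of the usual
adjunction.
\end{proof}

\section{Limits of monads}
\label{sec:limits}

Theorem~10.2.7 of~\cite{avery} goes on to state that the complete theories are
the limits of monads in $\PTh_t$, provided that $\B$ also has pointwise codensity
monads of finite diagrams. In this section we show that the statement needs
adjustment, and we prove two versions of it. We again assume that $\B$ has finite
products and enough subobjects. Limits may be indexed by any object of $\CAT$.

\begin{prop}
\label{prop:limits}
A theory is complete if and only if it is a limit in $\PTh_t$ of theories
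$\Str(D)$, where each $D$ is a functor from a finite category to $\B$. If the
hom-sets of $\B$ are finite, then a theory is complete if and only if it is a
limit of theories $\Kl(T)$, and $\PTh_{ct}$ is the smallest replete reflective
subcategory of $\PTh_t$ containing these.
\end{prop}

\begin{proof}
Replete reflective subcategories are closed under limits, so all the limits
mentioned are complete. Conversely, every category is the canonical colimit of
the non-empty finite ordinals mapping into it, since the nerve functor is full
and faithful. Hence $\Sem(L)$ is a colimit in $\CAT/\B$ of functors $D$ with
finite domain. The left adjoint $\Str$ turns this into a limit in $\PTh_t$ with
vertex $\Str(\Sem(L))$, which is isomorphic to $L$ if $L$ is complete.

Suppose that $\B$ has finite hom-sets, and let $D$ have finite domain. There are
finitely many pairs $(m,\ f \from b \to Dm)$ for each $b$, so $\Str(D)$ is
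discrete, and the presheaf $\Str(D)(b,-)$ on $\B$ embeds in
$\B(-,\prod_{(m,f)} Dm)$. It sends coproducts to products, so it is
representable. Thus $\Str(D)^{\op}$ is a bijective-on-objects left adjoint; let
$T$ be the induced monad. The comparison functor from the Kleisli category is
full, faithful and bijective on objects, so $\Str(D) \iso \Kl(T)$. This proves
the second characterisation, and the last claim follows from closure under
limits.
\end{proof}

\begin{ex}
\label{ex:set}
Let $\B = \Set$, which has pointwise codensity monads of finite diagrams because
it is complete. Let $L = \Str(D)$, where $D$ picks out the set $2 = \{0,1\}$.
Then $L$ is complete by Theorem~\ref{thm:idem}, and $L(b,c)$ consists of all
functions $2^b \to 2^c$. We claim that $L$ is not a limit of discrete theories,
and so is not a limit of monads.

Choose distinct elements $f_1, f_2, \ldots$ of $2^{\mathbb{N}}$, and let
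$l_n \in L(\mathbb{N},1)$ be the characteristic function of $\{f_n\}$. The $l_n$
converge to the zero function $z$. So if $\Phi$ is a morphism from $L$ to a
discrete theory, then $\Phi(l_n) = \Phi(z)$ for some $n$. Let
$k \in L(\varnothing,\mathbb{N})$ be the constant with value $f_n$. Then
$\Phi(l_n k) = \Phi(zk)$, which says that $\Phi$ identifies the two elements of
$L(\varnothing,1)$.

However, the legs of a limit cone with vertex $L$ are jointly faithful. Indeed,
the pairs of operations identified by every leg form a theory, with componentwise
composition and the topology inherited from the product. Its two projections to
$L$ agree after composition with each leg, so they are equal. This proves the
claim.
\end{ex}

\begin{remark}
The proof of Proposition~10.1.5 of~\cite{avery}, from which Theorem~10.2.7 is
deduced, identifies $\Str(D)$ with $\Kl(T)$, where $T$ is the codensity monad of
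a finite diagram $D$. These have the same operations, but Example~\ref{ex:set}
shows that their topologies can differ. Avery's proofs of
Theorems~\ref{thm:idem} and~\ref{thm:convenient} do not use this identification.
\end{remark}

\begin{question}
Which complete theories over $\Set$ are limits of monads?
\end{question}

\begin{thebibliography}{99}

\bibitem{avery}
T.~Avery.
\emph{Structure and Semantics}.
PhD thesis, University of Edinburgh, 2017. arXiv:1708.01050.

\bibitem{birkhoff}
G.~Birkhoff.
On the structure of abstract algebras.
\emph{Proc. Cambridge Philos. Soc.} 31 (1935), 433--454.

\bibitem{bp}
M.~Bodirsky and M.~Pinsker.
Topological Birkhoff.
\emph{Trans. Amer. Math. Soc.} 367 (2015), 2527--2549. arXiv:1203.1876.

\bibitem{borceux}
F.~Borceux.
\emph{Handbook of Categorical Algebra 2: Categories and Structures}.
Cambridge University Press, 1994.

\bibitem{gp}
M.~Gehrke and M.~Pinsker.
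Uniform Birkhoff.
\emph{J. Pure Appl. Algebra} 222 (2018), 1242--1250. arXiv:2012.04004.

\bibitem{jacobson}
N.~Jacobson.
Structure theory of simple rings without finiteness assumptions.
\emph{Trans. Amer. Math. Soc.} 57 (1945), 228--245.

\bibitem{lawvere}
F.~W. Lawvere.
\emph{Functorial Semantics of Algebraic Theories}.
PhD thesis, Columbia University, 1963.

\bibitem{linton}
F.~E.~J. Linton.
An outline of functorial semantics.
In \emph{Seminar on Triples and Categorical Homology Theory}, Lecture Notes in
Mathematics 80, Springer, 1969, 7--52.

\bibitem{reiterman}
J.~Reiterman.
The Birkhoff theorem for finite algebras.
\emph{Algebra Universalis} 14 (1982), 1--10.

\bibitem{rogers}
M.~Rogers.
Toposes of topological monoid actions.
\emph{Compositionality} 5, no.~1 (2023). arXiv:2105.00772.

\bibitem{schneider}
F.~M. Schneider.
A uniform Birkhoff theorem.
\emph{Algebra Universalis} 78 (2017), 337--354. arXiv:1510.03166.

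\bibitem{street}
R.~Street.
The formal theory of monads.
\emph{J. Pure Appl. Algebra} 2 (1972), 149--168.

\end{thebibliography}

\end{document}
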